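# Uniform separation of the zeros of the deformed exponential function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokal conjectured that for complex $0<|y|<1$ the zeros of $F(x,y)=\sum_{n\ge0}x^ny^{n(n-1)/2}/n!$ are simple, and that the moduli of consecutive zeros differ by a factor greater than $1/|y|$. We prove this for all zeros beyond an absolute index, simultaneously for all $y\neq0,1$ in the closed unit disc, and for all zeros when $y$ is close to $1$. We also determine the asymptotic spacing of the zeros for every $y$ on the unit circle that is not a root of unity. The proof applies the method of steepest descents, with two coalescing saddle points, near every root of unity.

## 1. Introduction

The deformed exponential function $F(x,y)$ is the grand partition function of a one-site lattice gas with pair interaction $y$. It also governs the enumeration of connected graphs, of acyclic digraphs and of trees by inversions [1, 2, 3]. As for lattice vesicle models, the relevant generating functions are ratios or logarithms of this series, so their singularities are its zeros.

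In [1], Sokal made three increasingly strong conjectures for complex $0<|y|<1$: the zeros are simple; they have distinct moduli; and consecutive moduli differ by a factor greater than $1/|y|$. The second would make each zero an analytic function of $y$ in the punctured disc. The resulting power series were studied by Kuznetsov [4].

For real $0<y<1$ the zeros are real and simple [5], and their asymptotics at fixed $y$ are known in detail [6, 7, 8]. For small complex $y$, separation in modulus follows from Rouché's theorem [1]. These results are not uniform as $|y|\to1$. On the unit circle, Valiron [9] studied the growth of $F$, and Nassif [10] and Littlewood [11] described the zeros for quadratic irrational angles. Eremenko and Ostrovskii [12] proved completely regular growth for every irrational angle, which gives the density of the zeros but not their spacing. We know of no earlier result giving simplicity of even one zero throughout the disc.

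Here we prove the strongest of the three conjectures for all but finitely many zeros, with one bound valid for every $y$. We do not prove it in full: finitely many indices remain open when $y$ is not close to $1$.

The method follows the analysis of area-weighted paths by Haug, Olde Daalhuis and Prellberg [13], which builds on [14, 15]. One writes the linearizing series as a contour integral, locates the paths of descent, and passes to a canonical form where saddle points coalesce. For $F$ with real $y\to1$, this leads to the Airy function [16, 17]; see [18] for Ramanujan's function. We extend the analysis to complex directions and to all roots of unity, using Gauss sums in the manner of Hardy and Littlewood [19].

Sections 2 and 3 fix the notation and decompose $F$ at a root of unity, and Section 4 states the results. The contour integral is derived in Section 5, and its saddle points and paths of descent are studied in Sections 6 and 7. Section 8 treats the coalescence. The zeros are located on the unit circle near roots of unity in Section 9, and away from roots of unity in Section 10. Section 11 fills in the rest of the disc.

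## 2. The deformed exponential function

Let $\mathbb D^*=\{y:0<|y|\le1,\ y\ne1\}$. For $y\in\mathbb D^*$, the function
$$F(x)=F(x,y)=\sum_{n\ge0}\frac{x^ny^{n(n-1)/2}}{n!}$$
satisfies $|F(x)|\le e^{|x|}$ and $F'(x)=F(yx)$. It has infinitely many zeros. Otherwise it would be a polynomial times $e^{cx}$, the differential equation would give $c=cy$, and $F$ would be a polynomial.

**Definition 2.1.** Let $x_1,x_2,\dots$ be the zeros of $F(\cdot,y)$, listed with multiplicity in order of non-decreasing modulus. The pair $(K,y)$ is *separated* if $|x_K|<|y|\,|x_{K+1}|$.

By Hurwitz's theorem, $|x_K|$ is continuous on $\mathbb D^*$. Jensen's inequality on the circle $|x|=K$ gives
$$|x_K|\ge K/e.\tag{2.1}$$

**Lemma 2.1.** *For $K\ge2$, the function $y^{K-1}x_K$ extends to a holomorphic, zero-free function on $|y|\le e^{-4}$.*

*Proof.* On the circle $|x|=\sqrt{K(K+1)}\,|y|^{1/2-K}$, where $K\ge1$, the terms of index $K\pm j$ are at most $|y|^{j^2/2}$ times the term of index $K$. Since $2\sum_{j\ge1}e^{-2j^2}<1$, exactly $K$ zeros lie inside. So $x_K$ is alone between two consecutive circles and is holomorphic for $y\neq0$. Both $y^{K-1}x_K$ and its reciprocal are $O(|y|^{-1/2})$, so the singularity at $0$ is removable for both. ∎

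Limits below are taken along arbitrary sequences of parameters, and we pass to subsequences freely. The letters $c,C$ denote positive constants.

## 3. Decomposition at a root of unity

Let $y=e^{-\epsilon}$, let $p$ and $m\ge1$ be coprime integers, and put
$$h=\frac{2\pi i}m,\qquad \zeta=e^{ph},\qquad \eta=\epsilon+ph,\qquad x=(-1)^pe^{z-\epsilon/2}.$$
Then $y=\zeta e^{-\eta}$ and
$$F(x,y)=\mathcal F(z):=\sum_{n\ge0}g_nE(n,z),\qquad E(n,z)=\frac{e^{nz-\eta n^2/2}}{\Gamma(n+1)},\qquad g_n=e^{\pi ipn(n+m)/m}.$$

The sequence $g_n$ has period $m$, so $g_n=\sum_{j\bmod m}c_je^{jhn}$. From $g_{n+1}=g_1e^{phn}g_n$ we get $c_je^{jh}=g_1c_{j-p}$. Hence all $|c_j|$ equal $m^{-1/2}$, and the ratios $d_j=c_{j+1}/c_j$ satisfy $d_{j+p}=e^{-h}d_j$. Let $\bar p$ be an inverse of $p$ modulo $m$ and put $\varpi=e^{-\bar ph}$. Then
$$d_l=d_0\varpi^l,\qquad c_{l+j}=c_l\,d_l^{\,j}\,\varpi^{\binom j2}.\tag{3.1}$$
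In particular, $d_l$ determines $l$ modulo $m$.

With $f(z)=\sum_{n\ge0}E(n,z)$, we obtain
$$\mathcal F_l(z):=\mathcal F(z-lh)=\sum_{j\bmod m}c_{l+j}\,f(z+jh).\tag{3.2}$$

## 4. The main result

Let $0<a_1<a_2<\cdots$ be the moduli of the zeros of the Airy function. The following theorem is deduced in Section 11 from Propositions 8.1, 9.1 and 10.1.

**Theorem 4.1.** *There are absolute constants $K_0$ and $d>0$ such that, for $y\in\mathbb D^*$,*
$$|x_K(y)|<|y|\,|x_{K+1}(y)|$$
*whenever $K\ge K_0$ or $|1-y|\le d$. Moreover, for fixed $K$ and $\epsilon\to0$ in the closed right half-plane,*
$$x_K(e^{-\epsilon})=-\frac1{e\epsilon}\Big(1+2^{-1/3}a_K\,\epsilon^{2/3}+o(|\epsilon|^{2/3})\Big).\tag{4.1}$$

Thus for $K>K_0$ the zero $x_K$ is simple for every $y\in\mathbb D^*$. By Lemma 2.1, $y^{K-1}x_K(y)$ is then holomorphic in the whole open unit disc, and by Eq. (4.1) its Taylor series has radius of convergence exactly $1$. We have not computed $K_0$ or $d$.

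The second result needs no Diophantine condition.

**Theorem 4.2.** *If $|y|=1$ and $y$ is not a root of unity, then as $K\to\infty$,*
$$x_{K+1}=y^{-1}\Big(x_K+\frac{x_K}{|x_K|}\Big)+o(1).$$

So each zero arises from the previous one, up to a vanishing error, by a unit step outwards and a fixed rotation.

## 5. Contour integral representation of $f$

Since $F(\bar x,\bar y)=\overline{F(x,y)}$, we may assume in Sections 5 to 9 that $\alpha=\arg\eta$ lies in $[0,\pi/2]$.

**Lemma 5.1.** *Let $X=\eta e^z$ and $\Psi(w)=w^2/2+Xe^{-w}$. Then*
$$f(z)=\frac1{i\sqrt{2\pi\eta}}\int_{\mathcal C}e^{\Psi(w)/\eta}\,dw,\tag{5.1}$$
*where $\mathcal C$ comes from $\infty e^{i(\alpha-\pi)/2}$ and leaves upwards along the line $\operatorname{Re}w=-1$.*

*Proof.* On $\mathcal C$, the factor $e^{-w}$ is bounded and $e^{w^2/2\eta}$ decays at least exponentially. Expand $\exp(e^{z-w})$ and use $\int_{\mathcal C}e^{w^2/2\eta-nw}dw=i\sqrt{2\pi\eta}\,e^{-\eta n^2/2}$. ∎

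## 6. Location of the saddle points

The saddle points solve $we^w=X$. Writing $w=\eta n$, the exponent at a saddle point is
$$\phi=n+\eta n^2/2,\qquad\text{and}\qquad d\phi/dz=n.$$
Since $\Psi''=1+w$ there, two saddle points coalesce precisely at $w=-1$, $X=-1/e$. For $|X|\le1/e$, the only saddle point in the closed unit disc is $W(X)=\sum_{j\ge1}(-j)^{j-1}X^j/j!$, and $|W|<1$ unless $X=-1/e$.

For $\eta=i\delta$ with $\delta\ge0$, write $z=\log R+it$, $\varrho=\delta R$ and $n=R\nu$. The saddle point equation becomes
$$\log\nu+i\varrho\nu=it,\tag{6.1}$$
and $\operatorname{Re}\phi=RH$, where $H=(1-\varrho b)\operatorname{Re}\nu$ and $b=\operatorname{Im}\nu$.

The solutions of Eq. (6.1) lie on the curve $(\operatorname{Re}\nu)^2=e^{2\varrho b}-b^2$. Its lowest point is $-ib_0$, where $b_0=e^{-\varrho b_0}$, and we assign this point the value $t=-\pi/2$. Along the curve,
$$t=\arg\nu+\varrho\operatorname{Re}\nu,\qquad \frac{db}{dt}=\operatorname{Re}\frac1{i\varrho+1/\nu},\qquad \frac{dH}{dt}=-b.$$
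So $db/dt$ has the sign of $\operatorname{Re}\nu$. The reflection $\nu\mapsto-\bar\nu$ sends $t$ to $-\pi-t$ and $H$ to $-H$. There are two cases.

(i) If $\varrho\le1/e$, the component through $-ib_0$ is a loop on which $|\varrho\nu|\le1$, so $i\varrho\nu=W(X)$. Its right half corresponds to $|t|\le\pi/2$, and $H(\pi/2)=0$. The coalescence is at $\varrho=1/e$, $t=\pi/2$. We put $I=(-3\pi/2,\pi/2]$.

(ii) If $\varrho>1/e$, the curve is unbounded, and $t$ runs through $\mathbb R$. Its right half corresponds to $t\ge-\pi/2$, and $H\to-\infty$ as $t\to\infty$. At the point of the right half where $\varrho b=1$, we have $t=A+\arctan(1/A)>\pi/2$ with $A=\varrho\operatorname{Re}\nu$. Hence $H(\pi/2)>0$. We put $I=(-3\pi/2,\infty)$.

In both cases:
$$\begin{gathered}H>0\text{ on }(-\tfrac\pi2,\tfrac\pi2),\qquad H<0\text{ on }(-\tfrac{3\pi}2,-\tfrac\pi2),\\ b\text{ is strictly increasing and }H\text{ strictly concave on }I\cap[-\tfrac\pi2,\infty).\end{gathered}\tag{6.2}$$

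## 7. Geometry of the paths of descent

**Lemma 7.1.** *For $|X|\le1/e$, the contour $\mathcal C$ can be deformed so that $\operatorname{Re}(e^{-i\alpha}\Psi)$ attains its maximum only at $W=W(X)$. If $X\neq-1/e$, it joins the two valleys at $W$. If $X=-1/e$, it joins the valleys around the directions $(\alpha\mp\pi)/3$.*

*Proof.* On $\operatorname{Re}w\ge-1$ we have $|\Psi'(w)-w|\le1$ and $|\Psi''-1|\le1$. The second inequality is strict in the interior.

For the lower part, take the ray $W+re^{i(\alpha-\pi)/2}$, $r\ge0$. It stays in this half-plane. Along it, $\operatorname{Re}(e^{-i\alpha}\Psi)$ has second derivative $-\operatorname{Re}\Psi''\le0$, with at most isolated zeros, so it decreases strictly.

For the upper part, follow the curve $\Psi'(w)=re^{i(\alpha+\pi)/2}$ from $W$. Along it,
$$\frac d{dr}\operatorname{Re}(e^{-i\alpha}\Psi)=-r\operatorname{Re}(1/\Psi'')<0.$$
Either the curve runs to $i\infty$ with bounded real part, which is possible only for $\alpha=0$, or it reaches the line $\operatorname{Re}w=-1$. In the second case we continue up this line. If $W=-1$, we follow the line from the start.

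On the line, $\operatorname{Re}\Psi'\le0$, and $\operatorname{Im}\Psi'$ is non-decreasing and initially non-negative. So the upward derivative $\sin\alpha\operatorname{Re}\Psi'-\cos\alpha\operatorname{Im}\Psi'$ is non-positive, with at most isolated zeros.

The valleys are identified by the initial directions, using $|\arg\Psi''(W)|<\pi/2$ if $W\neq-1$, and $\Psi+\frac12\sim(w+1)^3/6$ if $W=-1$. ∎

Suppose $\eta\to0$ and $X\to X_*$, where $|X_*|\le1/e$ and $X_*\ne-1/e$. The saddle point method, applied on the contour belonging to the limiting parameters, gives
$$f(z)=\big((1+W)^{-1/2}+o(1)\big)e^{\phi},\qquad n=W/\eta.\tag{7.1}$$
For $\eta=0$ this reads $f=\exp(e^z)$.

**Lemma 7.2.** *Let $\eta=i\delta\to0$, $\varrho\to\varrho_*\in(1/e,\infty)$ and $t\to t_*\in(-3\pi/2,\pi/2]$. Then*
$$f(z)=\sum_j(\kappa_j+o(1))\,e^{\phi_j(z)},\tag{7.2}$$
*where the sum is over those $j\ge0$ that maximize $H(t_*+2\pi j)$, the value $\phi_j$ belongs to $\nu(t+2\pi j)$, and the $\kappa_j$ are non-zero constants.*

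*Proof.* We construct a contour for $\varrho=\varrho_*$, $t=t_*$. Put $w=-\sigma+i(t-\vartheta)$. The real part of the exponent in Eq. (5.1) is $RU$, where
$$U=e^\sigma\cos\vartheta+\sigma(\vartheta-t)/\varrho.$$
Traversed backwards, $\mathcal C$ comes up the line $\sigma=1$ and leaves with $\sigma\to-\infty$, $\vartheta\to+\infty$.

In each band $|\vartheta+2\pi j|<\pi/2$ with $j\ge1$, take the curve $\partial_\sigma U=0$, that is, $\varrho e^\sigma\cos\vartheta=t-\vartheta$. On it, $U=(t-\vartheta)(1-\sigma)/\varrho$, which tends to $-\infty$ at both ends. Its only critical point is the saddle point $\nu(t+2\pi j)$, which is therefore its maximum.

Consecutive curves are joined at large $\sigma$, across the strips where $\cos\vartheta\le0$, and $U$ is as negative as we please on these joins. For very negative $\vartheta$ we keep the line $\sigma=1$, and attach it along a line on which $\cos\vartheta=-1$. For the last piece there are two cases.

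1. *$-\pi/2<t\le\pi/2$.* Use the curve $\partial_\sigma U=0$ for $-\pi/2<\vartheta<t$. At its two ends $U$ tends to $-\infty$ and to $0$, and its maximum is $H(t)>0$. From the upper end, pass into the quadrant $\vartheta\ge t$, $\sigma\le-C$, where $U\le e^{-C}<H(t)$. For $t=\pi/2$, do so along the line $\vartheta=\pi/2$, where $U=0$.

2. *$-3\pi/2<t\le-\pi/2$.* Use the left half of the curve of Section 6, namely $e^{\sigma+i\vartheta}=\nu(t')$ with $t'\le-\pi/2$. It starts at $\sigma=+\infty$, $\vartheta=-\pi$. On it, $U=H(t')+b(t')(t'-t)$. The derivative is $b'(t')(t'-t)$ and $b'<0$, so the maximum is at $t'=t$.

   From the end point continue along $\sigma=-\varrho b_0-r$, $\vartheta=r-\pi/2$ with $r>0$. There
   $$U\le r(e^\sigma+\sigma/\varrho)-\sigma(\pi/2+t)/\varrho,$$
   which is less than the value at $r=0$, because $e^\sigma+\sigma/\varrho<0$. If $t=-\pi/2$, the corner is the saddle point itself. The two pieces then lie in opposite valleys, since they are separated by the line $\vartheta=-\pi/2$, on which $U=0$.

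The last piece is again joined to the band $j=1$ at large $\sigma$. On the resulting contour, $U$ is maximal only at the saddle points named in the lemma. These are non-degenerate, and each is crossed once. The saddle point method gives Eq. (7.2). ∎

## 8. Transformation of $\Psi$ into a canonical form

Write $X=-e^{s-1}$. By the theorem of Chester, Friedman and Ursell [20], for small $s$ there is a holomorphic change of variable near $w=-1$ such that
$$\Psi=v^3/3-B(s)v+A(s),$$
with $A$ and $B$ holomorphic. Comparing Taylor coefficients gives $dw/dv=2^{1/3}$ at the coalescence, and
$$A=-\tfrac12-s+O(s^2),\qquad B=-2^{1/3}s+O(s^2).$$

Put $\xi=\eta^{-2/3}B(s)$. By [20] and Lemma 7.1, the integral in Eq. (5.1) equals
$$2\pi i\,e^{A/\eta}\Big[\eta^{1/3}\big(p_0(s)+O(\eta)\big)\operatorname{Ai}(\xi)+\eta^{2/3}\big(p_1(s)+O(\eta)\big)\operatorname{Ai}'(\xi)+O(e^{-c/|\eta|})\Big],$$
where $p_0,p_1$ are holomorphic and $p_0(0)=2^{1/3}$.

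Let $\mathcal M(\xi)=|\operatorname{Ai}(\xi)|+(1+|\xi|)^{-1/2}|\operatorname{Ai}'(\xi)|$. As $\eta\to0$ and $s\to0$, we have $|\xi|^{3/2}=o(1/|\eta|)$, and therefore
$$f(z)=2^{1/3}\sqrt{2\pi}\,\eta^{-1/6}e^{A/\eta}\big[\operatorname{Ai}(\xi)+o(\mathcal M(\xi))\big].\tag{8.1}$$

We use two standard facts about the Airy function [21, Ch. 9]. First, $a_j\asymp j^{2/3}$ and $a_{j+1}-a_j\asymp j^{-1/3}$. Second, for each $c>0$, $\mathcal M=O(|\operatorname{Ai}|)$ outside the discs of radius $cj^{-1/3}$ around the zeros $-a_j$.

**Proposition 8.1.** *Let $y=e^{-\eta}$ with $\eta\to0$ and $\operatorname{Re}\eta\ge0$, and let $K$ vary so that $\limsup|\eta x_K|\le1/e$. Then $(K,y)$ is eventually separated. The hypothesis holds for every fixed $K$, and so does Eq. (4.1).*

*Proof.* Here $m=1$ and $\mathcal F=f$. By Eq. (7.1), all zeros with $|X|\le1/e+o(1)$ have $s\to0$. By Eq. (8.1) and Rouché's theorem, the zeros with $s\to0$ are simple, and there is one at each $\xi=-a_j+o(j^{-1/3})$ with $j|\eta|\to0$.

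For two of them, with indices $j<j'$,
$$s'-s=2^{-1/3}\eta^{2/3}(a_{j'}-a_j)(1+o(1)).$$
Since $|\arg\eta^{2/3}|\le\pi/3$, the real part is at least $c|\eta|^{2/3}j^{-1/3}$. This eventually exceeds $|\eta|\ge\log(1/|y|)$, which proves separation. It also shows that the zero with index $j$ is $x_j$, and Eq. (4.1) follows. ∎

## 9. Zeros for $|y|=1$ near a root of unity

**Proposition 9.1.** *Fix a root of unity $\zeta$ and $L>0$. For all sufficiently large $K$, the pair $(K,y)$ is separated whenever $y=\zeta e^{-i\delta}\ne1$ with $\delta$ real and $|\delta x_K|\le L$.*

*Proof.* Suppose not. Along a sequence there are then two zeros of the same modulus $R\to\infty$, counted with multiplicity, with $\delta\ge0$ and $\varrho=\delta R\to\varrho_*<\infty$. Proposition 8.1 excludes the case $m=1$, $\varrho_*\le1/e$.

Consider a zero with $\operatorname{Im}z\to t_*$. By Eqs. (3.2), (7.1), (7.2) and (8.1), $\mathcal F$ is dominated there by terms of size $e^{R(H+o(1))}$, one for each maximizer of $H$ on $I\cap(t_*+\frac{2\pi}m\mathbb Z)$. At the coalescence point this size is only an upper bound. We distinguish two cases.

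1. *$m\ge2$.* The coset meets $[-\pi/2,\pi/2]$. By Eq. (6.2), the maximizers lie in $[-\pi/2,\infty)$, where $H$ is strictly concave. The coalescence point can be a maximizer only for $m=2$, and then $-\pi/2$ is one too.

2. *$m=1$ and $\varrho_*>1/e$.* Here $b(t+2\pi)>b(t)$ on $I$. For $t<-\pi/2$ this follows from $b(t)=b(-\pi-t)$ and $-\pi-t<t+2\pi$. So $H(t+2\pi)-H(t)$ is strictly decreasing.

A single dominant term cannot vanish. In both cases there are therefore exactly two maximizers, $t_0$ and $t_0+2\pi/m$. The value $t_0$ is the same for both zeros, and
$$\Delta=\nu(t_0+2\pi/m)-\nu(t_0)\quad\text{satisfies}\quad\operatorname{Im}\Delta>0.$$

After translation by multiples of $h$, our zeros become zeros $z$ of $\mathcal F_l$ and $z'$ of $\mathcal F_{l'}$. They have equal real parts, their imaginary parts tend to $t_0$, and we may take $l,l'$ fixed. We claim that, within distance $O(1/R)$ of the segment $[z,z']$ and up to a non-vanishing holomorphic factor,
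$$\mathcal F_l=1+o(1)+(d_l+o(1))e^{\Xi},\qquad \Xi'=R(\Delta+o(1)),\tag{9.1}$$
where $\Xi$ does not depend on $l$. This is immediate from Eqs. (7.1) and (7.2) and $d\phi/dz=n$, unless $m=2$ and $\varrho_*=1/e$.

In that case $t_0=-\pi/2$. Let $s\to0$ be the coordinate of Section 8 for the point $z+\pi i$. Eqs. (7.1) and (8.1) give
$$\delta\log|f(z)|=W(1/e)\operatorname{Im}s+O(|s|^2+\delta),$$
$$\delta\log|f(z+\pi i)|\le-\operatorname{Im}s+O\big(|s|^{3/2}+\delta\log(1/\delta)\big).$$
The left-hand sides agree at a zero, and $W(1/e)>0$. So both zeros, and with them the vertical segment between them, lie in the region $\operatorname{Im}s\le|s|/4+\delta^{3/4}$.

The negative $\xi$-axis corresponds to $\arg s=\pi/3+o(1)$. Within distance $O(\delta)$ of our region, therefore, either $|\xi|\le1$ or $\xi$ lies in a fixed closed sector avoiding that axis. There $\mathcal M=O(|\operatorname{Ai}|)$. So $f(z+\pi i)$ is asymptotic to the leading term of Eq. (8.1), whose logarithmic derivative is $-(1+o(1))/\eta=R(\nu(\pi/2)+o(1))$. This proves the claim.

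By Eq. (9.1), both $d_le^{\Xi(z)}$ and $d_{l'}e^{\Xi(z')}$ tend to $-1$. Compare their moduli. Since $z'-z$ is imaginary and $\operatorname{Im}\Delta>0$, we get $R(z'-z)\to0$. Hence $\Xi(z')-\Xi(z)\to0$, so $d_l=d_{l'}$ and $l\equiv l'\pmod m$.

The normalized function $u\mapsto\mathcal F_l(z+u/R)$ now has two zeros tending to $0$. But it converges to $1-e^{\Delta u}$, which contradicts Hurwitz's theorem. ∎

## 10. Zeros away from the roots of unity

Let $\psi$ be the digamma function. For real $k\ge1$, put
$$z_k=\psi(k+1)+k\eta,\qquad\tau=\eta+\psi'(k+1),\qquad\lambda=\operatorname{Re}\tau\ge\frac1{2k}.$$
With $s=z-z_k$ from now on,
$$E(k+u,z)=E(k,z)\,e^{su-G(u)},\qquad G(u)=\frac\tau2u^2+O\Big(\frac{|u|^3}{k^2}\Big).\tag{10.1}$$
Here $G'''=O(k^{-2})$ for $|u|\le k/2$, and $\operatorname{Re}G$ is convex for real $u\ge-k$.

**Proposition 10.1.** *Let $y=e^{-\epsilon}$ with $0\le\operatorname{Re}\epsilon\le4$, let $K\to\infty$, and suppose that $|x_K|\,|y-\zeta|\to\infty$ for every fixed root of unity $\zeta$. Let $k$ be the largest integer with $\psi(k+1)+k\operatorname{Re}\epsilon\le\log|x_K|+\frac12\operatorname{Re}\epsilon$. Then*
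$$yx_{K+1}/x_K=1+(1+o(1))/k.$$

The proof takes up the rest of this section.

### 10.1 Choice of the root of unity

By Eq. (2.1), $k\to\infty$. Also $\lambda\le5$, and $\lambda$ does not depend on $p/m$. Dirichlet's theorem gives coprime $p,m$ with $m\le\lceil\lambda^{-1/2}\rceil$ and $m|\operatorname{Im}\eta|\le2\pi\lambda^{1/2}$. Put
$$\omega=m\tau,\qquad\beta=\lambda/|\omega|^2,\qquad\Lambda=k|\omega|.$$
Then $|\omega|\le10\lambda^{1/2}$, so that
$$\beta\ge\tfrac1{100},\qquad\lambda\le|\tau|=O(1/m),\qquad m=O(\sqrt k).$$

We have $\Lambda\to\infty$. Otherwise $m$ and $k|\eta|$ would be bounded along a subsequence. Then $|x_K|=O(k)$, and $|x_K||y-\zeta|$ would be bounded for a fixed $\zeta$. It follows that
$$\beta=o(\lambda k^2),\qquad k^{-2}|\omega|^{-3}\le2\beta/\Lambda.\tag{10.2}$$

The zero $x_K$ has $0\le\operatorname{Re}s<\lambda$. We work in the rectangle
$$\mathcal R:\quad|\operatorname{Re}s|\le3\lambda,\qquad|\operatorname{Im}s|\le C_1/m,$$
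where $C_1$ is a large absolute constant.

### 10.2 Poisson summation

Fix a small absolute constant $\theta>0$ and then a much smaller one, $\theta_1>0$. Put $Y=\lfloor\theta k\rfloor+\frac12$ and $J=\lfloor\theta_1\Lambda\rfloor$. Choose $|\gamma|<\pi/4$ with $\tau e^{2i\gamma}=|\tau|$, and define
$$T(z)=E(k,z)\int_{-Ye^{i\gamma}}^{Ye^{i\gamma}}e^{su-G(u)}\,du=E(k,z)\sqrt{2\pi/\tau}\;e^{\Upsilon(s)}.$$

After the substitution $u=ke^{i\gamma}v$, this is a saddle point integral with large parameter $k^2|\tau|$ and phase $s'v-v^2/2+O(v^3)$, where $|s'|=|s|/(k|\tau|)$. For $|s|\le\theta^2k|\tau|$, it follows that $\Upsilon$ is holomorphic and equals $G^*(s)+O(1)$. Here $G^*(s)=su-G(u)$ at the solution of $G'(u)=s$.

We have $G^{*\prime\prime}=1/G''$ and $G^{*\prime\prime\prime}=-G'''/G''^3$. Applying Cauchy's estimates to the $O(1)$ term, we obtain on the disc of half the radius
$$\Upsilon'(0)=O\Big(\frac1{k|\tau|}\Big),\qquad\Upsilon''(s)=\frac1\tau+O\Big(\frac{|s|+|\tau|}{k^2|\tau|^3}\Big),\qquad\Upsilon'''(s)=O\Big(\frac1{k^2|\tau|^3}\Big).\tag{10.3}$$
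In particular, for $s=O(1/m)$,
$$\Upsilon(s)=\Upsilon(0)+s^2/2\tau+o(\beta).\tag{10.4}$$

**Lemma 10.1.** *Uniformly in $l$ and in $z\in\mathcal R$,*
$$\mathcal F_l(z)=\sum_{|j|\le J}c_{l+j}T(z+jh)+O\big(|c_lT(z)|\,e^{-ck}\big).$$

*Proof.* On $\mathcal R$, Eq. (10.4) gives $\operatorname{Re}\Upsilon\ge-O(\beta)$. By Eq. (10.2) and $\lambda k^2\ge k/2$, it is enough to bound all errors by $|E(k,z)|e^{-c\lambda k^2}$ times a power of $k$.

By convexity, $\operatorname{Re}G(u)\ge c\lambda k|u|$ for real $|u|\ge Y$. So the terms with $|n-k|>Y$ are negligible. By Poisson summation, the remaining terms add up to
$$\sum_{j\in\mathbb Z}c_{l+j}\int_{-Y}^YE(k+u,z+jh)\,du.$$

For $|j|\le J$, we have $|s+jh|\le7\theta_1k|\tau|$, and we rotate the segment to the one defining $T$. The connecting arcs are $u=\pm Ye^{ir\gamma}$ with $0\le r\le1$. Put $M=\max(\lambda,r|\tau|)$. Concavity of the cosine gives $\operatorname{Re}(\tau u^2)\ge Y^2M$ on the arcs, while
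$$\operatorname{Re}((s+jh)u)\le3\lambda Y+7\theta_1kYM.$$
The cubic error in Eq. (10.1) is $O(\theta Y^2M)$. So the exponent has real part at most $-\lambda Y^2/4$.

For $j>J$, move the path to the other three sides of the rectangle over $[-Y,Y]$ of height $V=\theta_2k\lambda/|\tau|$, where $\theta_2=\theta_1^2/10$. Note that $c\le V\le\theta_2k$. Summing over $j$ produces the kernel
$$\sum_{j=J+1}^{J+m}\frac{c_{l+j}\,e^{jh(k+u)}}{1-e^{2\pi iu}}=O\big(m\,e^{-2\pi J\operatorname{Im}u/m}\big),$$
since $Y$ is a half-integer. At $u=u_1+iu_2$, the total exponent therefore has real part at most
$$-\tfrac14\lambda u_1^2+\lambda u_2^2+|\tau|u_2(|u_1|-6\theta_1k)+O(\lambda k).$$
Apart from the last term, this is at most $\lambda k^2(\theta_2^2+\theta_2-\theta_1^2/4)$ when $|u_1|\ge\theta_1k$. Otherwise $u_2=V$, and it is at most $\lambda k^2(\theta_2^2-5\theta_1\theta_2)$. Both coefficients are negative.

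The terms $j<-J$ are treated in the same way in the lower half-plane. ∎

### 10.3 Reduction to a theta function

For $z\in\mathcal R$, put
$$\Xi=hk+\Upsilon(s+h)-\Upsilon(s),\qquad\Theta_j=\Upsilon(s+jh)-\Upsilon(s)-j\big(\Upsilon(s+h)-\Upsilon(s)\big).$$
Lemma 10.1 and Eq. (3.1) give
$$\frac{\mathcal F_l(z)}{c_lT(z)}=P\big(\Xi(z)+\log d_l,\,z\big)+O(e^{-ck}),\qquad P(\xi,z)=\sum_{|j|\le J}\varpi^{\binom j2}e^{j\xi+\Theta_j(z)}.\tag{10.5}$$

The quantity $\Theta_j$ is a second divided difference. It equals $\binom j2h^2$ times an average of $\Upsilon''$ over a vertical segment. Since $\operatorname{Re}(h^2/\tau)=-4\pi^2\beta$, Eqs. (10.2) and (10.3) give, for $|j|\le J$,
$$\Theta_j=\tbinom j2\Big(\frac{h^2}\tau+O\Big(\beta\,\frac{|j|+C_1}\Lambda\Big)\Big),\qquad\operatorname{Re}\Theta_j\le-3\pi^2\beta\tbinom j2,\qquad\Theta_j'=O\Big(\frac{j^2}{m^2k^2|\tau|^3}\Big).$$

Consider the strip $|\operatorname{Re}\xi|\le\frac52\pi^2\beta$. There the term of index $j\neq0,1$ in $P$ is at most $e^{-\pi^2\beta\binom j2/2}\max(1,|e^\xi|)$. Along a subsequence, one of two cases holds.

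1. *$\beta\to\infty$.* Then $P=1+e^\xi+o(\max(1,|e^\xi|))$.

2. *$\beta$ and $Q=\varpi e^{h^2/\tau}$ converge.* Then $P$ converges to $\sum_{j\in\mathbb Z}Q^{\binom j2}e^{j\xi}$, where $|Q|=e^{-4\pi^2\beta}$. By the Jacobi triple product identity, the zeros of this series are simple and are given by $e^\xi\in-Q^{\mathbb Z}$. Only those with $e^\xi=-1$ lie in the strip.

In either case, the zeros of $P(\cdot,z)$ in the strip are the points $i\pi+\chi(z)+2\pi i\mathbb Z$, where $\chi=o(1)$ is holomorphic on $\mathcal R$. Near these points, $|P|$ is comparable to the distance from them. Elsewhere in the strip it is bounded below. Implicit differentiation gives $\chi'=O(m^{-2}k^{-2}|\tau|^{-3})$.

Put $\Phi=(\Xi-\chi)/h$. By Eq. (10.3), $\tau\Phi'=1+O(1/(\Lambda k|\tau|))$. Since $\mathcal R$ is convex,
$$z'-z=\big(\Phi(z')-\Phi(z)\big)\big(\tau+O(1/(k\Lambda))\big)\qquad(z,z'\in\mathcal R).\tag{10.6}$$

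### 10.4 Location of the zeros

By Eq. (10.4),
$$\operatorname{Re}\Xi=-2\pi\beta m\operatorname{Im}s+O(\beta),$$
with a constant independent of $C_1$, and a translation by $h$ changes $\operatorname{Re}\Xi$ by $-(4\pi^2+o(1))\beta$. So every zero of $\mathcal F$ with $|\operatorname{Re}s|\le\frac52\lambda$ has a translate with $|\operatorname{Im}s|\le C_1/2m$ and $|\operatorname{Re}\Xi|\le\frac94\pi^2\beta$. This translate is a zero of some $\mathcal F_l$.

Let $\phi_0=(i\pi-\log d_0)/h$. By Eqs. (10.5) and (3.1), the translate satisfies
$$\Phi=\phi_0+N+O(me^{-ck})$$
for an integer $N$ with $l\equiv pN\pmod m$.

Conversely, suppose $\Phi(z_N)=\phi_0+N$ and the disc $|z-z_N|\le k^{-2}$ lies in $\mathcal R$. On its boundary, the first term of Eq. (10.5) with $l=pN$ has modulus at least $ck^{-2}$. By Rouché's theorem, $\mathcal F_{pN}$ has exactly one zero in the disc.

The zeros of $\mathcal F$ under consideration are therefore simple and are labelled by distinct integers $N$. They are the points $z_N-pNh+O(k^{-2})$ modulo $2\pi i$. By Eq. (10.6), their real parts increase with $N$.

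Let $N$ be the label of $x_K$. Eq. (10.6) and Rouché's theorem give a point $z_{N+1}=z_N+\tau+o(1/k)$ in $\mathcal R$. The corresponding zero is $x_{K+1}$, and modulo $2\pi i$,
$$\log(x_{K+1}/x_K)=\tau-ph+o(1/k)=\epsilon+(1+o(1))/k.$$
This proves Proposition 10.1. ∎

If $|y|=1$ and $y$ is not a root of unity, the hypothesis of Proposition 10.1 holds and $k\sim|x_K|$. This proves Theorem 4.2.

## 11. Continuation into the disc

By Proposition 10.1, there is an $L$ with the following property. The pair $(K,y)$ is separated whenever $K\ge L$, $e^{-4}\le|y|\le1$, and $|x_K||y-\zeta|\ge L$ for all roots of unity $\zeta$ of order at most $L$. Otherwise counterexamples for $L=1,2,\dots$ would contradict the proposition.

Fix one of these finitely many roots $\zeta$, take $K$ large, and write $y=\zeta e^{-\eta}$. It remains to show that the set
$$\mathcal B=\{\eta\in\Omega:(K,y)\text{ is not separated}\},\qquad\Omega=\{\eta:\operatorname{Re}\eta>0,\ |\eta x_K|<3L\},$$
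is empty. The case $\operatorname{Re}\eta=0$ is Proposition 9.1.

By Eq. (2.1), $\eta=O(1/K)$ on $\Omega$. So $|\eta x_K|\le2L$ on $\mathcal B$. Separation is an open condition, so by Proposition 9.1 the set $\mathcal B$ has no limit point on the imaginary axis. The point $\eta=0$ for $\zeta=1$ is covered by Proposition 8.1. Thus $\mathcal B$ is a compact subset of $\Omega$.

**Lemma 11.1.** *For large $K$, the function $x_1x_2\cdots x_K$ has a holomorphic logarithm on $\Omega\setminus\mathcal B$.*

*Proof.* The product is holomorphic there because $|x_K|<|x_{K+1}|$. So it suffices to find a continuous logarithm.

Put $r=\min(2|x_K|,|x_Kx_{K+1}|^{1/2})$. Let $k$ be the real number for which $x_*=(-1)^pe^{z_k-\epsilon/2}$ has modulus $r$. It depends continuously on $\eta$. As $K\to\infty$, we have $k\to\infty$ and $k\eta=O(1)$, uniformly on $\Omega\setminus\mathcal B$.

By Eq. (10.1), $F(x_*)=E(k,z_k)\sum_ng_ne^{-G(n-k)}$. In each residue class modulo $m$, this is a Riemann sum in $(n-k)/\sqrt k$ for a Gaussian integral. The convexity of $\operatorname{Re}G$ supplies a dominating function. Hence
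$$F(x_*)=c_0\,E(k,z_k)\sqrt{2\pi/\tau}\,(1+o(1)).$$
So $F(x_*)$ has a continuous logarithm, and so does $x_*$.

Now write
$$F(x_*)=\frac{(-x_*)^K}{x_1\cdots x_K}\ \prod_{j\le K}\Big(1-\frac{x_j}{x_*}\Big)\ \tilde F(x_*),\qquad\tilde F(x)=\frac{F(x)}{\prod_{j\le K}(1-x/x_j)}.$$
The middle product has a continuous logarithm because $|x_j|<r$. So does $\tilde F(x_*)$, because $\tilde F(0)=1$ and $\tilde F$ has no zeros in $|x|\le r$. ∎

*Proof of Theorem 4.1.* For $j\ge1$, put $M_j=-\log|x_1\cdots x_j|$. Locally, the reciprocals of the zeros in a large disc are the eigenvalues of a companion matrix that is holomorphic in $\eta$. Then $e^{M_j}$ is the spectral radius of its $j$-th exterior power. The logarithm of the spectral radius of a holomorphic matrix function is subharmonic [22]. So every $M_j$ is subharmonic on $\Omega$.

Let $\ell$ be the logarithm in Lemma 11.1. Let $\varphi\ge0$ be smooth, compactly supported in $\Omega$, and equal to $1$ near $\mathcal B$. Then
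$$\int M_K\,\Delta\varphi=-4\operatorname{Re}\int\partial_{\bar\eta}(\ell\,\partial_\eta\varphi)=0.$$
The measure $\Delta M_K$ is non-negative and supported in $\mathcal B$, so it vanishes. Thus $M_K$ is harmonic on $\Omega$, and
$$S=\log\Big|\frac{x_K}{y\,x_{K+1}}\Big|=M_{K-1}+M_{K+1}-2M_K+\operatorname{Re}\eta$$
is subharmonic there. The set $\{S\ge0\}=\mathcal B$ is compact in $\Omega$, so the maximum principle shows that it is empty.

We have now shown that $(K,y)$ is separated for all $K\ge K_0$ and all $y\in\mathbb D^*$ with $|y|\ge e^{-4}$. By Lemma 2.1, $x_K/(yx_{K+1})$ is holomorphic on $|y|\le e^{-4}$, and the maximum modulus principle extends the inequality to this disc. Finally, Proposition 8.1 applied to the finitely many indices $K<K_0$ gives the constant $d$, and it also gives Eq. (4.1). ∎

## References

[1] A. D. Sokal, "Some wonderful conjectures (but almost no theorems) at the boundary between analysis, combinatorics and probability," lecture notes, 2009.

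[2] A. D. Sokal, "The leading root of the partial theta function," *Adv. Math.*, vol. 229, 2012.

[3] C. L. Mallows and J. Riordan, "The inversion enumerator for labeled trees," *Bull. Amer. Math. Soc.*, vol. 74, 1968.

[4] A. Kuznetsov, "On series expansions of zeros of the deformed exponential function," preprint, 2024.

[5] G. R. Morris, A. Feldstein and E. W. Bowen, "The Phragmén–Lindelöf principle and a class of functional differential equations," in *Ordinary Differential Equations*, Academic Press, 1972.

[6] J. K. Langley, "A certain functional-differential equation," *J. Math. Anal. Appl.*, vol. 244, 2000.

[7] C. Zhang, "An asymptotic formula for the zeros of the deformed exponential function," *J. Math. Anal. Appl.*, vol. 441, 2016.

[8] L. Wang and C. Zhang, "Zeros of the deformed exponential function," *Adv. Math.*, vol. 332, 2018.

[9] G. Valiron, "Sur une équation fonctionnelle et certaines suites de facteurs," *J. Math. Pures Appl.*, vol. 17, 1938.

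[10] M. Nassif, "On the behaviour of the function $f(z)=\sum e^{\sqrt2\pi in^2}z^{2n}/n!$," *Proc. London Math. Soc.*, vol. 54, 1952.

[11] J. E. Littlewood, "A 'pits effect' for all smooth enough integral functions with a coefficient factor $\exp(n^2\alpha\pi i)$, $\alpha=\frac12(\sqrt5-1)$," *J. London Math. Soc.*, vol. 43, 1968.

[12] A. Eremenko and I. Ostrovskii, "On the 'pits effect' of Littlewood and Offord," *Bull. London Math. Soc.*, vol. 39, 2007.

[13] N. Haug, A. Olde Daalhuis and T. Prellberg, "Higher-order Airy scaling in deformed Dyck paths," arXiv:1606.06983, 2016.

[14] T. Prellberg, "Uniform $q$-series asymptotics for staircase polygons," *J. Phys. A*, vol. 28, 1995.

[15] N. Haug and T. Prellberg, "Uniform asymptotics of area-weighted Dyck paths," *J. Math. Phys.*, vol. 56, 043301, 2015.

[16] P. Flajolet, B. Salvy and G. Schaeffer, "Airy phenomena and analytic combinatorics of connected graphs," *Electron. J. Combin.*, vol. 11, 2004.

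[17] S. Dovgal, É. de Panafieu, D. Ralaivaosaona, V. Rasendrahasina and S. Wagner, "The birth of the strong components," *Random Structures Algorithms*, vol. 64, 2024.

[18] Y.-T. Li, "Uniform Airy expansions for Ramanujan's function and the Stieltjes–Wigert edge kernel," arXiv:2607.27504, 2026.

[19] G. H. Hardy and J. E. Littlewood, "Some problems of Diophantine approximation II," *Acta Math.*, vol. 37, 1914.

[20] C. Chester, B. Friedman and F. Ursell, "An extension of the method of steepest descents," *Proc. Cambridge Philos. Soc.*, vol. 53, 1957.

[21] *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov/.

[22] E. Vesentini, "On the subharmonicity of the spectral radius," *Boll. Un. Mat. Ital.* (4), vol. 1, 1968.
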